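# Necessity of the Presuperfluid Regime in a Two-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the classical-field theory of the weakly interacting 2D Bose gas, we prove that mean-field theory must fail before the gas can become superfluid. The superfluid density cannot exceed the amount by which the density violates the bare-atom equation of state, apart from an explicit correction. At high density this bound lies within 0.31 units of phase-space density of the Bogoliubov value. It implies that the Nelson-Kosterlitz threshold cannot be reached at phase-space densities $\rho\le\ln(33/\tilde g)$, and that reaching it requires a quasicondensate of phase-space density above 2.5. An exact sum rule turns this requirement into a minimum area under the compressibility anomaly. The proofs use neither an expansion about mean-field theory nor numerical simulation.

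---

Thermal phase fluctuations prevent a uniform two-dimensional (2D) Bose gas from condensing [1]. A repulsive gas still becomes superfluid at the Berezinskii-Kosterlitz-Thouless (BKT) transition, where the superfluid phase-space density $\rho_s=n_s\lambda_{db}^2$ jumps from 0 to 4 [2].

Tung *et al.* [3] found that the gas changes character well before this point. At coupling $\tilde g=0.093$, the compressibility $\kappa=dn/d\mu$ had grown to 1.7 times its bare-atom (Hartree-Fock) value $\kappa_{ba}$ when coherence appeared. They left open how much of the anomaly reflects suppressed density fluctuations and how much a modified dispersion relation. Other experiments have measured the equation of state, the pair correlation and the superfluid density [4]. These quantities have also been computed by classical-field Monte Carlo simulation [5,6] and by truncated renormalization-group flows [7].

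We ask whether the observed order of events is compulsory. Existing inequalities do not answer this. For a uniform gas, sum-rule and variational bounds on the stiffness [8] reduce to $\rho_s\le\rho$, where $\rho=n\lambda_{db}^2$. Tighter estimates rely on a phase-only model [9]. Seiringer and Ueltschi [10] proved exponential decay of coherence in the dilute quantum gas up to the leading logarithm of the critical density. The rigorous free energy [11] has the bare-atom form on the normal side, to the order computed. Neither result resolves the presuperfluid regime.

Here we bound $\rho_s$ by quantities obtainable from density profiles. Let $u_{00}=\hbar^2\tilde g/m$, let $g_2$ be the pair correlation at zero distance, and define

$$
w=\frac{2\pi(2u_{00}n-\mu)}{\tilde g\,k_BT},\qquad
\rho_{ex}=\rho-\ln\frac{k_BT}{2u_{00}n-\mu},\qquad
\rho_q=\rho\sqrt{2-g_2}.
$$

These are the scaled mean-field gap, the density in excess of an ideal gas with that gap, and the quasicondensate density of Ref. [6]. The bare-atom model has $\rho_{ex}=\rho_q=0$. We establish four results in the universal weak-coupling limit.

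1. At every density,
$$
\rho_s\le\rho_{ex}+\min\Big\{\frac{\pi}{e}\,\frac{u_{00}\kappa}{w},\ E(\rho_{ex},w)\Big\},\qquad
E(r,w)=\frac{r^2/3+0.459\,r+0.302}{w^2}. \tag{1}
$$

2. If $\rho_s\ge3.99$, then
$$
\rho>\ln(33/\tilde g). \tag{2}
$$

3. If $\rho_s\ge3.99$, then
$$
\rho_q\ge\rho_s-1.4. \tag{3}
$$

4. Both $\rho_q$ and $\rho_{ex}$ are nondecreasing in $\rho$, and the compressibility alone determines $\rho_q$:
$$
\rho_q^2=\frac{2}{u_{00}}\int^{\rho}(1+\rho-\rho')\Big[\frac1{\kappa_{ba}(\rho')}-\frac1{\kappa(\rho')}\Big]d\rho'. \tag{4}
$$

The integral starts in the dilute mean-field regime. We use the threshold 3.99 because winding configurations lower the BKT value on a square torus to 3.9993 [12]. BKT theory enters only in interpreting this threshold.

We work with the lattice model of Refs. [5,6], in units $k_BT=\hbar^2/2m=1$. Then $\lambda_{db}^2=4\pi$, and $u_{00}$ becomes $g=2\tilde g$. A complex field on a periodic square lattice of $V$ sites has weight $e^{-S}$, with

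$$
S=\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2+\sum_x\Big(\frac g2s_x^2-\mu s_x\Big),\qquad s_x=|\phi_x|^2 .
$$

Its continuum limit has been derived from the quantum gas in finite volume [13]. The dispersion is $\varepsilon(p)=4-2\cos p_1-2\cos p_2$. A prime on $\varepsilon$ denotes $\partial/\partial p_1$, and $\int_p=V^{-1}\sum_p$. We set

$$
G(y)=\langle\phi_0\bar\phi_y\rangle,\quad n=G(0),\quad \Gamma(y)=\langle s_0s_y\rangle-n^2,\quad Q=2n^2-\langle s_0^2\rangle,
$$

so that $\kappa=\sum_y\Gamma(y)$ and $\rho_q=4\pi\sqrt Q$. A phase twist $A$ per bond along $e_1$ raises the free-energy density by $n_sA^2$ to second order, where

$$
n_s=G(e_1)-\frac{\langle J^2\rangle}{2V},\qquad J=\sum_p\varepsilon'(p)|\phi_p|^2. \tag{5}
$$

An ideal gas with gap $b$ has correlation function $G_b=(\varepsilon+b)^{-1}$, and we write $\nu_b=n-G_b(0)$. Two gaps matter: the mean-field gap $\Delta=2gn-\mu$, and the gap $\Delta_0$ of the ideal gas with the same density, defined by $\nu_{\Delta_0}=0$. Density differences do not depend on the cutoff, and the usual matching to the quantum gas [5,6] identifies $\rho=\ln(1/\Delta_0)$. Thus

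$$
\zeta\equiv\frac{g}{4\pi\Delta_0}=\frac{\tilde g\,e^{\rho}}{2\pi},\qquad w=\frac{4\pi\Delta}{g},\qquad \rho_{ex}=\ln(w\zeta).
$$

The universal limit is $V\to\infty$ followed by $g\to0$ at fixed $\zeta$. Our inequalities hold for every limit point. For $b$ of order $g$, this limit gives

$$
G_b(y)\to\frac{K_0(\sqrt b\,|y|)}{2\pi},\qquad 4\pi\nu_b\to\ln\frac b{\Delta_0}. \tag{6}
$$

We need five of the Bessel moments $c_{jk}=\int_0^\infty\eta^kK_0(\eta)^j\,d\eta$, all known in closed form [14]:

$$
c_{21}=\tfrac12,\quad c_{23}=\tfrac13,\quad c_{31}=0.58598,\quad c_{33}=0.11464,\quad c_{43}=0.07545.
$$

Two published facts about the interacting field are used. The first is the random-walk representation [15]. Let $dW_{xy}$ be the measure on continuous-time lattice walks from $x$ to $y$, integrated over their duration $\tau$ with weight $e^{\mu\tau}$. Let $t_v$ be the time a walk spends at $v$, and put $z(t)=\langle\exp[-g\sum_v(t_vs_v+t_v^2/2)]\rangle$. Write $G^t$ for the correlation function with $\mu$ replaced by $\mu-gt_v$. Then

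$$
G^t(x,y)=\int dW_{xy}(t')\,\frac{z(t+t')}{z(t)},
$$

$$
\langle\phi_x\bar\phi_y\phi_u\bar\phi_v\rangle=\int dW_{xy}\,z(t)\,G^t(u,v)+\int dW_{xv}\,z(t)\,G^t(u,y). \tag{7}
$$

The second fact is Ginibre's inequality [16]: $s_v$ and $\mathrm{Re}\,\phi_x\bar\phi_y$ have nonnegative covariance. Both facts also hold with a site-dependent chemical potential. In particular, $0\le G^t\le G$ entry by entry for $t\ge0$.

Several consequences follow directly. Put $P(y)=\int dW_{0y}\,z\,G^t(0,y)$. Equation (7) gives $\langle\phi_0^2\bar\phi_y^2\rangle=2P(y)$ and $\langle s_0s_y\rangle\le n^2+P(y)$, so

$$
0\le\Gamma(y)\le P(y)\le G(y)^2. \tag{8}
$$

It also gives

$$
U(y)\equiv2nG(y)-\langle s_0\phi_0\bar\phi_y\rangle=2\int dW_{0y}\,z(t)\,[n-G^t(0,0)]\ge0. \tag{9}
$$

Integration by parts in the field yields the equation of motion

$$
(\varepsilon+\Delta)G=\delta+gU. \tag{10}
$$

Summing Eq. (10) over sites shows that $\Delta>0$.

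Integration by parts also shows that $\partial S/\partial\bar\phi_p$ has mean square $\varepsilon(p)+\Delta$ and unit covariance with $\phi_p$. The Cauchy-Schwarz inequality then gives a classical Bogoliubov inequality [17] for the momentum distribution,

$$
\hat G(p)\ge[\varepsilon(p)+\Delta]^{-1}. \tag{11}
$$

Hence $\rho_{ex}\ge0$. For any $b\ge\Delta$, the function $G-G_b$ has a nonnegative Fourier transform and is therefore largest at the origin:

$$
G(y)\le G_b(y)+\nu_b. \tag{12}
$$

We can now prove Eq. (1). By Eq. (5), we need a lower bound on the momentum fluctuations. For any real function $Y$ of the field,

$$
\langle J^2\rangle\ge2\langle JY\rangle-\langle Y^2\rangle. \tag{13}
$$

Bogoliubov's inequality builds $Y$ from first derivatives of the weight. We use second derivatives, as in Bhattacharyya's bounds in estimation theory [18]:

$$
Y=e^{S}\mathcal De^{-S},\qquad \mathcal D=\sum_{xy}C_{xy}\frac{\partial^2}{\partial\phi_x\partial\bar\phi_y},\qquad \hat C(p)=\frac{\varepsilon'(p)}{[\varepsilon(p)+b]^2},
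$$

with $b\ge\Delta$. Since $\hat C$ is real and odd, $Y$ is real and $C_{xy}=iR(x-y)$ with $R$ real and odd. In infinite volume $\hat C=-\partial\hat G_b/\partial p_1$, so $|R(y)|=|y_1|G_b(y)$.

Two integrations by parts give $\langle YF\rangle=\langle\mathcal DF\rangle$ for any polynomial $F$. Taking $F=J$,

$$
\langle JY\rangle=V\int_p\varepsilon'\hat C .
$$

Next take $F=Y=\sum C_{xy}(S_xS_{\bar y}-S_{x\bar y})$, where subscripts denote derivatives with respect to $\phi$ and $\bar\phi$. This gives

$$
\langle Y^2\rangle=\sum C_{xy}C_{uv}\big\langle S_{xu}S_{\bar y\bar v}+S_{x\bar v}S_{u\bar y}+S_{xu\bar v}S_{\bar y}+S_xS_{u\bar y\bar v}-S_{xu\bar y\bar v}\big\rangle .
$$

One more integration by parts turns each of the third and fourth terms into $\langle S_{xu\bar y\bar v}\rangle$. This fourth derivative vanishes unless all four sites coincide, and $C_{xx}=0$. The last three terms therefore drop out. Inserting $S_{xu}=g\bar\phi_x^2\delta_{xu}$ and $S_{x\bar v}=(\varepsilon+\Delta)_{vx}+2g(s_x-n)\delta_{xv}$, we obtain the exact identity

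$$
\frac{\langle Y^2\rangle}{V}=\int_p\hat C^2(\varepsilon+\Delta)^2+g^2\sum_yR(y)^2\,[4\Gamma(y)-2P(y)]. \tag{14}
$$

The minus sign arises because $C_{xy}^2=-R^2$, whereas $C_{xy}C_{yx}=R^2$. It is what makes the method effective: the pair coherence $P$ is large in a superfluid, but it enters with the favorable sign.

Since $0<\Delta\le b$, the first term of Eq. (14) is at most $\int_p\varepsilon'\hat C$. In infinite volume, integration by parts in $p_1$ gives $\int_p\varepsilon'\hat C=\int_p\varepsilon''\hat G_b=2G_b(e_1)$. Equations (5), (13) and (14), followed by (8) and (12), now yield

$$
\begin{aligned}
n_s&\le G(e_1)-G_b(e_1)+g^2\sum_yR^2(2\Gamma-P)\\
&\le\nu_b+g^2\sum_yy_1^2\,G_b(y)^2\,\Gamma(y).
\end{aligned} \tag{15}
$$

We estimate the last sum in two ways. First, because $\Gamma\ge0$, it is at most $\kappa\max_yy_1^2G_b^2$. The inequality $K_0(\eta)\le\sqrt{\pi/2\eta}\,e^{-\eta}$ implies $\eta^2K_0^2\le\pi/4e$. Choosing $b=\Delta$ and multiplying Eq. (15) by $4\pi$ gives the first entry in Eq. (1).

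Second, Eqs. (8) and (12) give $\Gamma\le(G_b+\nu_b)^2$. Put $w'=4\pi b/g$ and $r'=\ln(w'\zeta)$. By Eq. (6), $4\pi$ times the last term of Eq. (15) is then at most

$$
\frac1{w'^2}\int_0^\infty\eta^3K_0^2\,(2K_0+r')^2\,d\eta=\frac{c_{23}r'^2+4c_{33}r'+4c_{43}}{w'^2}.
$$

Therefore

$$
\rho_s\le r'+E(r',w')\qquad\text{for every }w'\ge w. \tag{16}
$$

The case $w'=w$ completes the proof of Eq. (1).

To obtain a bound in terms of density alone, we need an upper limit on the gap. Apply Eqs. (9) and (10) in the presence of a potential $gt\ge0$. Since $G^t(x,x)\le n$, they give $(\varepsilon+\Delta+gt)G^t\ge\delta$ entry by entry. The inverse of $\varepsilon+\Delta+gt$ has nonnegative entries, so

$$
G^t\ge(\varepsilon+\Delta+gt)^{-1}\ge G_\Delta-g\,G_\Delta\,t\,G_\Delta .
$$

A walk can therefore deplete the density only by a limited amount:

$$
n-G^t(0,0)\le\nu_\Delta+g\sum_vt_vG_\Delta(v)^2 .
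$$

Splitting a walk at a visit to $v$ gives

$$
\int dW_{0y}\,z\,t_v=\int dW_{0v}\,z\,G^t(v,y)\le G(v)G(y-v).
$$

Equation (9) thus implies

$$
U(y)\le2\nu_\Delta G(y)+2g\sum_vG_\Delta(v)^2G(v)G(y-v). \tag{17}
$$

Multiply Eq. (17) by $gG_{\Delta_0}(y)$ and sum over $y$. By Eq. (10) and $G_{\Delta_0}(0)=n$, the left side becomes $(\Delta-\Delta_0)I$, where $I=\sum_yG_{\Delta_0}G>0$. On the right, the convolution $G*G_{\Delta_0}$ has a positive Fourier transform, so it is at most its value $I$ at the origin. Canceling $I$ and using Eq. (12),

$$
\Delta-\Delta_0\le2g\nu_\Delta+2g^2\sum_vG_\Delta(v)^2\,[G_\Delta(v)+\nu_\Delta].
$$

On the lattice, $\sum G_\Delta^2$ and $\sum G_\Delta^3$ are $O(1/\Delta)$, and $\nu_\Delta=O(\ln(\Delta/\Delta_0))$. This inequality therefore keeps $w$ bounded at fixed $\zeta$, and Eq. (6) applies. In the limit,

$$
w\,(1-e^{-\rho_{ex}})\le2\rho_{ex}+\frac{2(2.344+\rho_{ex})}{w}. \tag{18}
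$$

Now suppose $\rho_s\ge3.99$, and take $w'=\max(w,9.4)$ in Eq. (16). The function $E$ increases with $r$ and decreases with $w$, and $3.9+E(3.9,9.4)<3.982$. Hence $r'>3.9$.

If $w\le9.4$, this gives $\zeta>e^{3.9}/9.4>5.255$. If $w>9.4$, it gives $\rho_{ex}>3.9$, and Eq. (18) then implies $w\le2.26\rho_{ex}+0.51$. Because $e^r/(2.26r+0.51)$ increases for $r\ge3.9$, we find $\zeta=e^{\rho_{ex}}/w>5.29$. In both cases $\tilde ge^\rho=2\pi\zeta>33$, which is Eq. (2).

We turn to the density fluctuations, for which we need two lower bounds on $\rho_q$. Evaluating Eq. (10) at the origin and using Eq. (11) gives $gQ=\int_p(\varepsilon+\Delta)(\hat G-\hat G_\Delta)\ge\Delta\nu_\Delta$. That is,

$$
\rho_q^2\ge w\,\rho_{ex}. \tag{19}
$$

The second bound is variational. Among states of density $n$, the equilibrium state minimizes $H+g\langle s^2\rangle/2$, where $H\ge0$ is the relative entropy per site with respect to the ideal gas of that density. Any trial state of density $n$ therefore gives

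$$
Q\ge2n^2-\langle s^2\rangle_{\rm trial}-2H_{\rm trial}/g .
$$

Take $\phi=\sqrt{n_0}+\chi_++i\chi_-$. Here $\chi_\pm$ are independent real Gaussian fields with covariances $G_{b_\pm}/2$, and $b_\pm=\Delta_0e^{q\pm\sigma}$ with $q>0$. In the universal limit, matching the density fixes $n_0=q/4\pi$. Wick's theorem gives

$$
\langle s^2\rangle_{\rm trial}=2n^2+(n_0-\sigma/4\pi)^2-2n_0^2,
$$

and the relative entropy is

$$
H_{\rm trial}=\Delta_0n_0+\frac1{8\pi}\sum_\pm\Big(b_\pm-\Delta_0-\Delta_0\ln\frac{b_\pm}{\Delta_0}\Big)=\frac{\Delta_0}{4\pi}(e^q\cosh\sigma-1).
$$

It follows that

$$
\rho_q^2\ge2q^2-(q-\sigma)^2-\frac2\zeta(e^q\cosh\sigma-1). \tag{20}
$$

Again suppose $\rho_s\ge3.99$. Set $q=\rho_s-0.47\ge3.52$ and take $w'=\max(w,\rho_s)$. Since $E(\rho_s,\rho_s)<0.47$, Eq. (16) forces $r'>q$.

If $w\ge\rho_s$, then $\rho_{ex}=r'>q$, and Eq. (19) gives $\rho_q>q$. If $w<\rho_s$, then $e^q/\zeta<\rho_s=q+0.47$, and Eq. (20) with $\sigma=3/4$ gives

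$$
\rho_q^2\ge q^2-1.09q-1.78\ge(q-0.93)^2 .
$$

The last step holds for $q\ge3.44$. In both cases $\rho_q\ge\rho_s-1.4$, which is Eq. (3).

It remains to connect $\rho_q$ with the compressibility. This is the only step that uses the existence of the universal equation of state [6,19]. We use it in the following form: the free-energy density differs from its bare-atom value by

$$
f-f_{ba}=-\frac{g}{16\pi^2}\,\Phi(\ln\zeta),
$$

with $\Phi=O(\zeta)$ in the perturbative regime $\zeta\to0$. Obtaining the pair correlation from a coupling derivative of a scaling function is a familiar idea [4,7]. We combine it with concavity.

At fixed $n$, $f$ is a minimum of functions affine in $g$, so it is concave in $g$. It is also convex in $n$, and $1/\kappa_{ba}=g(2+1/\zeta)$. Together these give

$$
-\Phi'\le\Phi''\le2+1/\zeta. \tag{21}
$$

Thus $\Phi'$ is continuous, and first derivatives commute with the limit. The relations $\partial_gf=\langle s^2\rangle/2$ and $\partial_nf=\mu$ then give

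$$
\rho_q^2=2(\Phi+\Phi'),\qquad e^{\rho_{ex}}-1=\zeta\Phi',\qquad g\Phi''=\frac1{\kappa_{ba}}-\frac1\kappa,
$$

the last almost everywhere. The derivatives of the first two expressions are positive multiples of $\Phi'+\Phi''$, which is nonnegative by Eq. (21). So $\rho_q$ and $\rho_{ex}$ never decrease. Equation (18) shows that $\Phi'=O(\zeta)$ as $\zeta\to0$. Integrating $\Phi''$ from that limit gives Eq. (4).

As a check on Eq. (1), we compare it with the published Monte Carlo values in Table I of Ref. [6]. In the notation of that paper, $w=2\pi\theta(X)$, $\rho_s=4f(X)$ and $\ln\zeta=\ln(380/2\pi)+\pi(\theta-1.068+X)$.

| $X$ | $\rho_s$ from Ref. [6] | $\rho_{ex}$ | Bound $\rho_{ex}+E$ | Earlier bound $\rho$, at $\tilde g=0.093$ |
|---|---|---|---|---|
| 0.0044 | 4.3 | 6.0 | 6.4 | 8.4 |
| 0.4944 | 9.5 | 10.1 | 10.5 | 12.0 |
| 0.9944 | 13.4 | 13.9 | 14.2 | 15.4 |
| 1.9944 | 20.5 | 21.0 | 21.3 | 22.1 |

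The last column diverges as $\ln(1/\tilde g)$ at weak coupling, while our bound does not depend on $\tilde g$. The compressibility form is tighter still: the measured ratio $\kappa/\kappa_{ba}=1.7$ [3] makes the correction about 0.15 at the transition. At high density, Bogoliubov theory [6] gives $g\kappa\to1$ and $\rho_s=\rho_{ex}-(1-\ln2)$. The correction then vanishes, and Eq. (1) exceeds the Bogoliubov value by only 0.31.

What do these inequalities say about a gas approaching the transition? At $\tilde g=0.093$, it cannot meet the BKT criterion for $\rho\le5.87$. At that density, Eq. (20) with $q=2.6$ and $\sigma=3/4$ already gives $\rho_q>1.9$. There is therefore a regime in which the gas is not yet superfluid but its density fluctuations are suppressed. When the criterion is met, Eq. (3) requires $\rho_q\ge2.59$, and Eq. (4) requires

$$
\int^{\rho}(1+\rho-\rho')\Big[\frac1{\kappa_{ba}}-\frac1\kappa\Big]d\rho'>3.3\,u_{00}.
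$$

The enhancement of the compressibility seen in Ref. [3] is thus a prerequisite for superfluidity. Equation (4) also answers the question of interpretation raised there. Whatever happens to the dispersion relation, a given compressibility curve corresponds to exactly one curve $g_2(\rho)$.

These results have limits. They concern the uniform gas in the classical-field limit, and we have not bounded the quantum corrections at finite $\tilde g$. The proved constant 33 lies well below the Monte Carlo estimate of 380 [5], a difference of 2.4 in $\rho$. We have shown that $\kappa$ exceeds $\kappa_{ba}$ in an integrated sense, and have not shown it at each density separately. Within these limits, Eq. (1) turns a measured equation of state into an upper bound on the superfluid density, with no assumption about the excitation spectrum.

---

[1] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

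[2] V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[3] S. Tung, G. Lamporesi, D. Lobser, L. Xia, and E. A. Cornell, Phys. Rev. Lett. **105**, 230408 (2010).

[4] C.-L. Hung *et al.*, Nature **470**, 236 (2011); T. Yefsah *et al.*, Phys. Rev. Lett. **107**, 130401 (2011); R. Desbuquois *et al.*, Phys. Rev. Lett. **113**, 020404 (2014); Y.-Q. Zou *et al.*, Nat. Commun. **12**, 760 (2021); P. Christodoulou *et al.*, Nature **594**, 191 (2021).

[5] N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).

[6] N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).

[7] A. Rançon and N. Dupuis, Phys. Rev. A **85**, 063607 (2012), and arXiv:2212.06857; Y. Rabahi, I. Balog, and A. Rançon, arXiv:2611.30407.

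[8] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); A. Paramekanti, N. Trivedi, and M. Randeria, Phys. Rev. B **57**, 11639 (1998); T. Hazra, N. Verma, and M. Randeria, Phys. Rev. X **9**, 031049 (2019).

[9] T. Shi, W. Zhang, and C. A. R. Sá de Melo, arXiv:2303.10939.

[10] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[11] A. Deuchert, S. Mayer, and R. Seiringer, Forum Math. Sigma **8**, e20 (2020); S. Mayer and R. Seiringer, arXiv:2002.08281.

[12] N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **61**, 11282 (2000); M. Hasenbusch, J. Phys. A **38**, 5869 (2005).

[13] J. Fröhlich, A. Knowles, B. Schlein, and V. Sohinger, arXiv:2201.07632.

[14] D. H. Bailey, J. M. Borwein, D. Broadhurst, and M. L. Glasser, J. Phys. A **41**, 205203 (2008).

[15] D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); D. Brydges, J. Fröhlich, and A. Sokal, Commun. Math. Phys. **91**, 117 (1983). Inequalities of the type (8) and (9), and the splitting of walks, are standard tools of this approach.

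[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[17] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[18] A. Bhattacharyya, Sankhyā **8**, 1 (1946).

[19] For the construction of such continuum and infinite-volume limits, see F. Guerra, L. Rosen, and B. Simon, Ann. Math. **101**, 111 (1975).
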